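\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sc}{\mathbb S}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\hn}{\widehat h}
\newcommand{\ess}{\widehat\mu}
\newcommand{\Hn}{\cH_{\rm norm}}
\newcommand{\Hg}{\cH_{\rm geom}}
\newcommand{\Vol}{\operatorname{Vol}}

\title[A uniform Hilbert--Samuel theorem for the normalized height]
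{A uniform arithmetic Hilbert--Samuel theorem\\ for the normalized height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the arithmetic Hilbert function of Philippon and Sombra is
controlled by the normalized height alone, with no additive error term. For an
irreducible hypersurface of a projectively normal toric variety we prove a
Hilbert--Samuel formula in degree $D$ whose relative error depends only on the
dimension and on $D/d$, where $d$ is the degree of an equation. We deduce that
$\Hn(X;D)\le c(N)\,\hn(X)\,D^{k+1}$ for every irreducible variety
$X\subset\PP^N$ of dimension $k$ and every $D\ge\deg(X)$.

The proof starts from the arithmetic Hodge index theorem on curves in a torus.
We turn it into a regularity statement for the logarithm of an irreducible
polynomial, and then into a uniform Szeg\H o inequality with optimal error
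term.
\end{abstract}

\maketitle

\section*{Introduction and results}

The Hilbert function of a variety $X\subset\PP^N(\Qbar)$ counts the equations
of $X$ in each degree. Its arithmetic analogues measure the size of these
equations, and so govern the auxiliary polynomials that Siegel's lemma can
produce. In applications $X$ varies, and an asymptotic formula for a fixed
variety is of little use. One needs uniform estimates. On the geometric side
the model is Chardin's inequality \cite{Cha89}: if $X$ is irreducible of
dimension $k$, then $\Hg(X;D)\le\deg(X)\binom{D+k}{k}$.

For diophantine problems on tori, the arithmetic counterpart of the degree is
the \emph{normalized height} $\hn(X)$, \emph{see} \cite{DP99}. It is the Weil
height for a point and the logarithmic Mahler measure for a hypersurface, and
it vanishes exactly on torsion varieties. Philippon and Sombra
\cite[\S~II]{PS08} introduced the Hilbert function adapted to it: $\Hn(X;D)$ is
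the Weil height of the Pl\"ucker coordinates of the space $I(X)_D$ of forms of
degree $D$ vanishing on $X$. They proved for toric varieties that
\[
\Hn(X;D)=\frac{\hn(X)}{(k+1)!}\,D^{k+1}+o(D^{k+1}),
\]
and they asked whether this is true for every variety. Hajli \cite{Haj15} showed
that it is.

Explicit estimates for various arithmetic Hilbert functions are due to David
and Philippon \cite[\S~4]{DP99}, Chen \cite{Che15} and Liu \cite{Liu24}, among
others. All those that we know have an additive term which does not vanish with
the height. A typical example, recalled in \S~\ref{sec:all}, is
\begin{equation}\label{eq:trivial}
\Hn(X;D)\le H\Big(\frac{\hn(X)}{\deg(X)}\,D+\frac12\log H\Big),
\qquad H:=\Hg(X;D).
\end{equation}
For a hypersurface of degree $d$ and bounded height, the second term dominates
until $D$ is of the order of $d\log d$. Terms of this kind are one source of
the logarithmic losses in the Lehmer and Bogomolov problems \cite{AD00,AD03}.
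The purpose of this text is to remove them.

\medskip

Let $\cA=(a_0,\dots,a_N)\in(\Z^n)^{N+1}$ be vectors whose differences generate
$\Z^n$. Let $Q_\cA$ be their convex hull, and let $X_\cA\subset\PP^N$ be the
closure of the image of the torus $\T^n$ under
$x\mapsto(x^{a_0}:\dots:x^{a_N})$. We write $\cA(D)$ for the set of sums of $D$
of the $a_i$. The variety $X_\cA$ is projectively normal when
$\cA(D)=DQ_\cA\cap\Z^n$ for all $D$.

\begin{thm}\label{thm:main}
Suppose that $X_\cA$ is projectively normal. Let $X$ be an irreducible
hypersurface of $X_\cA$ meeting the principal orbit, and let $d$ be the degree
of a form that vanishes on $X$ but not on $X_\cA$. Then for all $D\ge d$
\[
\Big|\Hn(X;D)-\frac{\hn(X)}{n!}\,D^n\Big|\le
c(n)\,\hn(X)\,D^n\Big(\frac dD\Big)^{1/3}\log\frac{2D}{d},
\]
where $c(n)$ depends only on $n$.
\end{thm}

This applies in particular to the irreducible hypersurfaces of $\PP^n$, with
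$d=\deg(X)$. The asymptotic regime thus begins at a fixed multiple of $d$,
whatever the height of $X$ and its field of definition. Irreducibility is
essential. The reduced divisor of $\PP^n$ defined by the cyclotomic polynomial
$\Phi_{105}(x_1/x_0)$ has height zero, while its equation has a coefficient
$-2$.

As an illustration, consider the classical problem of finding a multiple of a
given polynomial with small coefficients \cite{BV87}. The \emph{dimension} of a
polynomial is by definition that of its Newton polytope.

\begin{cor}\label{cor:multiples}
Let $F\in\Z[x_1,\dots,x_n]$ be irreducible, of dimension at least $2$, of
degree $d$ and of Mahler measure $M(F)$. For every $\varepsilon>0$, it has a
nonzero multiple in $\Z[x_1,\dots,x_n]$ of degree at most $c(n,\varepsilon)\,d$
whose coefficients are at most $M(F)^{1+\varepsilon}$ in absolute value.
\end{cor}

Together with the lower bounds of Amoroso and David, the case of hypersurfaces
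gives an arithmetic analogue of Chardin's inequality for all varieties.

\begin{thm}\label{thm:all}
Let $X\subset\PP^N$ be an irreducible variety of dimension $k$. Then for all
$D\ge\deg(X)$
\[
\Hn(X;D)\le c(N)\,\hn(X)\,D^{k+1}.
\]
\end{thm}

\medskip

The proofs go through Toeplitz determinants. For $f\in\C[x]$ and $M\ge1$, let
$T_M(f)$ be the Gram matrix of $f,xf,\dots,x^{M-1}f$ in $L^2$ of the unit
circle. Let $K$ be a number field and $F\in K[x_1,\dots,x_n]$. With the
notation of \S~\ref{sec:heights}, we put
\[
\cH_1(F;M):=\sum_{v\mid\infty}\frac{n_v}2\int_{\Sc^{n-1}}
\log\det T_M\big(F_v(\cdot,e^{i\theta})\big)\,d\theta
+M\sum_{v\nmid\infty}n_v\,m_v(F).
\]
By Szeg\H o's theorem, $\cH_1(F;M)/M$ tends to the height $\hn(F)$; \emph{see}
\cite{Den09} for approximations of this type. We determine the rate uniformly
in $F$.

\begin{thm}\label{thm:szego}
There is an absolute constant $c_0$ with the following property. Let
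$F\in K[x_1,\dots,x_n]$ be irreducible over $K$, of dimension at least $2$ and
of degree $\delta\ge1$ in $x_1$. Then for all $M\ge1$
\[
0\le\cH_1(F;M)-M\,\hn(F)\le c_0\,\delta\,\hn(F)\log\Big(2+\frac M\delta\Big).
\]
\end{thm}

The dependence on $\delta$ and $M$ is optimal. Indeed, take
$F=(2+x_2)\,x_1^\delta-(1+2x_2)$. Its two coefficients have the same modulus
when $|x_2|=1$. Hence $\hn(F)=\log2$ and, when $\delta$ divides $M$,
\[
\cH_1(F;M)=M\log2+\frac\delta2\log\Big(1+\frac M\delta\Big).
\]
Theorem~\ref{thm:szego} also forces $\hn(F)$ to exceed an absolute positive
constant (Corollary~\ref{cor:gap}). We need this in the proof of
Theorem~\ref{thm:main}, where the lower bounds of \cite{AD00,AD03} would not
suffice.

The arithmetic content of these results lies in the following statement about
curves.

\begin{prop}\label{prop:decomp}
Let $F\in K[x_1^{\pm1},x_2^{\pm1}]$ have degree $\delta\ge1$ in $x_1$, and
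suppose that its irreducible factors over $\Qbar$ all have dimension $2$. For
$v\mid\infty$ put $\phi_v(\theta):=\log|F_v(e^{i\theta})|$. Then
\[
\sum_{v\mid\infty}n_v\,\inf_\psi\Big(\|\phi_v-\psi\|_1
+\frac1\delta\sum_{u\in\Z^2}|u_1|\,|\widehat\psi(u)|^2\Big)\le c_1\,\hn(F),
\]
where $\psi$ runs over the real functions in $L^2(\Sc^2)$ and $c_1$ is an
absolute constant.
\end{prop}

Each character of the torus induces a measure on the curve $F=0$. By the
arithmetic Hodge index theorem, these measures are close to each other in
energy when the height is small. This use of the index theorem goes back to
Zhang \cite{Zha92}, and testing such an inequality against functions of finite
Dirichlet integral follows Favre and Rivera-Letelier \cite{FR06}. We choose the
test functions so as to recover the Littlewood--Paley components of $\phi_v$
exactly, with a weight that compensates for the local density of the curve. The
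resulting inequality controls this density in turn, and the proposition
follows.

A balayage argument in one variable then gives Theorem~\ref{thm:szego}. The
real-variable tools in these two steps are classical \cite{Ste70}. Finally, a
polynomial supported in a box is a multiple of $F$ as soon as this holds above
a large enough grid of torsion points. This lets us pass from one variable to
boxes, and from boxes to polytopes.

Some limits of these results should be noted. We do not claim that the exponent
$1/3$ is optimal. In higher codimension we obtain only the upper bound of
Theorem~\ref{thm:all}, without the exact main term. The method says nothing
about Lehmer's problem in one variable.

\medskip

Section~\ref{sec:gen} fixes notation and collects elementary facts. We prove
Proposition~\ref{prop:decomp} in Section~\ref{sec:curves} and
Theorem~\ref{thm:szego} in Section~\ref{sec:toep}. The results on Hilbert
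functions are deduced in Section~\ref{sec:hilb}.

\setcounter{tocdepth}{2}
\tableofcontents

\renewcommand{\thesection}{\Roman{section}}

\section{Generalities}\label{sec:gen}

We write $A\ll B$ when $A\le cB$ for an absolute constant $c$, and $A\ll_nB$
when $c$ may depend on $n$. We put $\Sc:=\R/2\pi\Z$. Integrals, convolutions
and $L^p$ norms on $\Sc^n$ refer to the Haar probability measure. The group of
$q$-th roots of unity is $\U_q$. The degree of a Laurent polynomial in a
variable is the difference between its extreme exponents in that variable.

\subsection{Heights of polynomials and of linear spaces}\label{sec:heights}

For a place $v$ of a number field $K$ we put $n_v:=[K_v:\Q_v]/[K:\Q]$. Let $F$
be a nonzero Laurent polynomial over $K$ in $n$ variables. If $v\mid\infty$, we
denote by $F_v$ its image under a corresponding embedding, and we set
$m_v(F):=m(F_v):=\int_{\Sc^n}\log|F_v(e^{i\theta})|\,d\theta$. If
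$v\nmid\infty$, then $m_v(F)$ is the logarithm of the Gauss norm of $F$. The
height
\[
\hn(F):=\sum_vn_v\,m_v(F)
\]
is nonnegative and additive in $F$. It is unchanged by extension of $K$, by
torsion translations and by pull-back under isogenies of $\T^n$. If $F$ is
absolutely irreducible and $X\subset X_\cA$ is the closure of its zero set,
then by Maillot's formula \cite[Prop.~7.2.1]{Mai00}
\begin{equation}\label{eq:maillot}
\hn(X)=n!\,\Vol(Q_\cA)\,\hn(F).
\end{equation}

For a subspace $V\subset K^S$, let $h_\infty(V)$ be the Weil height of its
Pl\"ucker coordinates. Let $h_2(V)$ be the variant that uses the Euclidean norm
at the archimedean places. A subspace and its annihilator have the same
Pl\"ucker coordinates up to signs, hence the same heights.

For a bounded set $Q\subset\R^n$, let $K[Q]$ be the space with basis the
monomials $x^u$, $u\in Q\cap\Z^n$. Let $(F)_Q$ be its subspace of multiples of
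$F$. For $X$ as in \eqref{eq:maillot}, the annihilator of $I(X)_D$ is obtained
from that of $(F)_{\cA(D)}$ by repeating coordinates. Therefore
\begin{equation}\label{eq:Hnorm}
\Hn(X;D)=h_\infty(I(X)_D)=h_\infty\big((F)_{\cA(D)}\big).
\end{equation}

\begin{lem}\label{lem:lin}
Let $V\subset K^S$ be a subspace of codimension $H$, and let $P,P'\subset\Z^n$
be disjoint finite sets.

\noindent{\rm(a)} $0\le h_2(V)-h_\infty(V)\le\sqrt{HS}$.

\noindent{\rm(b)} $h_2(V\cap E)\le h_2(V)$ for every coordinate subspace $E$.

\noindent{\rm(c)}
$h_2(F\cdot K[P\cup P'])\le h_2(F\cdot K[P])+h_2(F\cdot K[P'])$.

\noindent{\rm(d)} $h_2(F\cdot K[P])\ge|P|\,\hn(F)$.
\end{lem}

\begin{proof}
Part (a) follows from $\log\binom SH\le H\log(eS/H)\le2\sqrt{HS}$.

For (b), complete a basis of $V\cap E$ to a basis of $V$. The added vectors
have a nonzero maximal minor on coordinates outside $E$. The products of this
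minor with the Pl\"ucker coordinates of $V\cap E$ are, up to sign, among those
of $V$.

At a finite place, the Pl\"ucker vector of $(x^uF)_{u\in P}$ has logarithmic
norm $|P|\,m_v(F)$, by Gauss's lemma. At an archimedean place, its squared norm
is a Gram determinant, and (c) follows from Fischer's inequality. For (d),
orthogonalize the $x^uF_v$ in lexicographic order. Each vector obtained has the
form $GF_v$, where $G$ has leading coefficient $1$. Hence
$\log\|GF_v\|_2\ge m(G)+m(F_v)\ge m(F_v)$.
\end{proof}

\subsection{Poisson kernel and balayage}

Let $\Lambda$ be the Fourier multiplier $|k|$ on $\Sc$. For real functions we
put
\[
\langle f,g\rangle_*:=\sum_k|k|\,\widehat f(k)\,\widehat g(-k)
=\frac12\iint\frac{(f(\theta)-f(\theta'))(g(\theta)-g(\theta'))}
{1-\cos(\theta-\theta')}\,d\theta\,d\theta',
\]
and we write $\|\cdot\|_*$ for the associated seminorm on $H^{1/2}(\Sc)$. For
$t>0$ let
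\[
P_t(\theta):=\sum_ke^{-t|k|+ik\theta}=\frac{\sinh t}{\cosh t-\cos\theta},
\]
and let $P_0$ be the Dirac mass at $0$. Both $|\partial_t\log P_t|$ and
$|\partial_\theta\log P_t|$ are at most $1/\sinh t$. Hence
\begin{equation}\label{eq:harnack}
|\Lambda P_t|=|\partial_tP_t|\le\frac{P_t}t,\qquad
|\partial_\theta P_t|\le\frac{P_t}t,\qquad
P_{t'}\le\max\Big(\frac t{t'},\frac{t'}t\Big)P_t.
\end{equation}
For $t\ge0$ let
$g_t(\theta):=-\log|1-e^{-t+i\theta}|=\sum_{k\ne0}e^{-t|k|+ik\theta}/(2|k|)$.
We have
\begin{equation}\label{eq:g}
\partial_tg_t=-\Lambda g_t=\tfrac12(1-P_t),\qquad
\log|e^{t+i\theta}-e^{r+i\beta}|=\max(t,r)-g_{|t-r|}(\theta-\beta).
\end{equation}
Thus, if the nonzero roots of $f\in\C[x^{\pm1}]$ are $e^{r_j+i\beta_j}$ for
$1\le j\le\delta$, then
\begin{equation}\label{eq:sweep}
\delta-2\Lambda\log|f(e^{i\theta})|=\sum_jP_{|r_j|}(\theta-\beta_j).
\end{equation}
This positive measure of mass $\delta$ is the \emph{balayage} of the roots of
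$f$ onto the unit circle.

On $\Sc^2$ we write $\Lambda_i$ and $P_t^{(i)}$ for these operators acting in
the variable $\theta_i$. We also put
$\Pi_s(\theta):=P_s(\theta_1)P_s(\theta_2)$.

\section{The potential of a curve in the torus}\label{sec:curves}

This section contains the proof of Proposition~\ref{prop:decomp}. We first
reduce it to a normalized situation.

Let $l\ne0$ be a linear form on $\R^2$, and let $w_l(F)$ be the length of the
image under $l$ of the Newton polygon $\Delta$ of $F$. Put
\[
\cK_l(F):=\sum_{v\mid\infty}n_v\inf_\psi\Big(\|\phi_v-\psi\|_1
+\frac1{w_l(F)}\sum_u|l(u)|\,|\widehat\psi(u)|^2\Big).
\]
We shall prove that $\cK_l(F)\ll\hn(F)$ for every $l$. This quantity is
unchanged by extension of $K$. It satisfies
$\cK_l(FG)\le\cK_l(F)+\cK_l(G)$, because widths add and
$|z+z'|^2/(w+w')\le|z|^2/w+|z'|^2/w'$. So we may assume that $F$ is absolutely
irreducible.

By John's theorem and rational approximation, there is an integer matrix $A$
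with $\det A\ne0$ such that $A\Delta$ lies between two concentric discs whose
radii have ratio $3$. Let $F^A$ be obtained from $F$ by the substitution
$x^u\mapsto x^{Au}$. Then $\hn(F^A)=\hn(F)$. Averaging $\psi$ over the kernel
of the isogeny gives $\cK_l(F)\le\cK_{l\circ A^{-1}}(F^A)$. This kernel
permutes the irreducible factors of $F^A$ transitively, so their polygons are
homothetic to $A\Delta$.

We use subadditivity once more. For the rest of the section we may thus assume
that $K$ is totally complex, that $F$ is absolutely irreducible, and that
\emph{$\Delta$ contains a disc of radius $R$ and lies in a disc of radius
$3R$}.

\subsection{The Hodge index inequality}

Let $Y$ be the smooth projective model of the curve $F=0$. For
$a\in\Z^2\setminus\{0\}$, the degree $d_a$ of the map $x^a\colon Y\to\PP^1$ is
the width of $\Delta$ for the form $\det(a,\cdot)$. Thus
\begin{equation}\label{eq:da}
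2R\,|a|\le d_a\le6R\,|a|.
\end{equation}
For $v\mid\infty$, let $\mu_{a,v}$ be the pull-back under $x^a$ of the Haar
probability measure of the unit circle. It is a measure of mass $d_a$ on the
Riemann surface $Y_v$. We write $\cD(h):=\frac1{2\pi}\int_{Y_v}|\nabla h|^2$
for the Dirichlet integral.

\begin{lem}\label{lem:hodge}
Let $a,b\in\Z^2$ be linearly independent. There are numbers $e_v(a,b)\ge0$ such
that
\[
\sum_{v\mid\infty}n_v\,e_v(a,b)\le\frac{2\,|\det(a,b)|}{d_ad_b}\,\hn(F)
\quad\text{and}\quad
\Big(\int h\,d\Big(\frac{\mu_{a,v}}{d_a}-\frac{\mu_{b,v}}{d_b}\Big)\Big)^2
\le e_v(a,b)\,\cD(h)
\]
for every continuous real function $h\in W^{1,2}(Y_v)$.
\end{lem}

\begin{proof}
Let $\overline L_a$ be the pull-back under $x^a$ of $\mathcal O(1)$ with its
canonical adelic metric. Its curvature at $v$ is $\mu_{a,v}$. We divide
intersection numbers by $[K:\Q]$. Then $\overline L_a^2=\overline L_b^2=0$.

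The push-forward of the curve under the isogeny $\pi=(x^a,x^b)$ has an equation
$G$ such that $G\circ\pi=\prod_{\zeta\in\ker\pi}F(\zeta x)$. By the projection
formula and Maillot's formula on $\PP^1\times\PP^1$,
\[
\overline L_a\cdot\overline L_b=\hn(G)=|\det(a,b)|\,\hn(F).
\]

The Hodge index theorem of Faltings and Hriljac, in the adelic form
\cite[Thm.~1.3]{YZ17}, states that $\overline M^2\le0$ for every integrable
adelic line bundle $\overline M$ of degree zero on $Y$. We apply it to
$\overline L_a/d_a-\overline L_b/d_b$, with the metric at each $v\mid\infty$
multiplied by $e^{-h_v}$ for a smooth function $h_v$. This gives
\[
\sum_{v\mid\infty}n_v\Big(2\int h_v\,
d\Big(\frac{\mu_{a,v}}{d_a}-\frac{\mu_{b,v}}{d_b}\Big)-\cD(h_v)\Big)
\le\frac{2\,|\det(a,b)|}{d_ad_b}\,\hn(F).
\]
Let $e_v(a,b)$ be the supremum of the bracket over $h_v$. Optimizing over the
multiples of a given smooth function gives the second inequality for it. A
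continuous function in $W^{1,2}$ is a limit of smooth functions, both uniformly
and in $W^{1,2}$, so the general case follows.
\end{proof}

From now on we fix $v\mid\infty$ and drop it from the notation. We write
$x_i=e^{r_i+i\theta_i}$. If $a$ is primitive and $u\in\Z^2\setminus\Z a$, then
\begin{equation}\label{eq:slice}
\int e^{i\langle u,\theta\rangle-|\langle u,r\rangle|}\,d\mu_a
=-2\,|\det(a,u)|\,\widehat\phi(-u).
\end{equation}
Indeed, after a unimodular change of variables we may take $a=(0,1)$. The
measure $\mu_a$ is then the average over $\theta_2$ of the counting measure of
the roots of $F(\cdot,e^{i\theta_2})$. So \eqref{eq:slice} follows from
\eqref{eq:sweep} by taking Fourier coefficients.

\subsection{The local density of the curve}

Let $\delta_i\le6R$ be the degree of $F$ in $x_i$. By \eqref{eq:sweep},
$\nu_i:=\delta_i-2\Lambda_i\phi$ is a positive measure on $\Sc^2$. For
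$0<s\le1$ we put
\[
\rho_s:=\Pi_s*(\nu_1+\nu_2).
\]
This is a smooth positive function with mean $\delta_1+\delta_2\le12R$. The
next lemma shows that it controls the area of the curve at scale $s$. We denote
by $\omega=dr_1\wedge d\theta_1+dr_2\wedge d\theta_2$ the area form induced on
$Y$ by the flat metric of $(\C^\times)^2$.

\begin{lem}\label{lem:mass}
For $c>0$, $0<s\le1$ and $p\in\Sc^2$,
\[
\int_Y\Pi_s(p-\theta)\,e^{-c|r|/s}\Big(\frac s{|r|}\Big)^{1/2}\omega
\ \ll_c\ s\,\rho_s(p).
\]
\end{lem}

\begin{proof}
By symmetry it is enough to treat $dr_2\wedge d\theta_2$. We slice according to
the value $t$ of $r_2$. Put
$\phi^t(\theta):=\log|F(e^{i\theta_1},e^{t+i\theta_2})|$ and
$\nu_1^t:=\delta_1-2\Lambda_1\phi^t$. By \eqref{eq:harnack} we have
$e^{-c|r_1|/2s}P_s\ll_cP_{s+|r_1|}$. So \eqref{eq:sweep} bounds our integral,
up to a constant depending on $c$, by
\begin{equation}\label{eq:sliced}
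\int_\R(\Pi_s*\nu_1^t)(p)\,e^{-c|t|/2s}\Big(\frac s{|t|}\Big)^{1/2}dt.
\end{equation}

We now compare $\phi^t$ with $\phi$. For almost every $\theta_1$, the
polynomial $F(e^{i\theta_1},\cdot)$ has $\delta_2$ nonzero roots
$e^{y_j+i\beta_j}$. We apply \eqref{eq:g} to each of them and use the identity
$\max(t,y)-\max(0,y)+\frac12(|t|+|y|-|t-y|)=\max(t,0)$. This gives
\[
\phi^t=P^{(2)}_{|t|}\phi-\Gamma_t+\gamma(t),\qquad
\Gamma_t(\theta):=\frac12\sum_j\int_{|t-y_j|}^{|t|+|y_j|}
P_\tau(\theta_2-\beta_j)\,d\tau\ \ge0,
\]
where $\gamma(t)$ does not depend on $\theta$.

In the $j$-th integral, $\tau$ is within $|t|$ of $|y_j|$. Hence
$P_{s+\tau}\le(1+|t|/s)P_{s+|y_j|}$ by \eqref{eq:harnack}, and therefore
\[
\Pi_s*\Gamma_t\le|t|\,(1+|t|/s)\,\Pi_s*\nu_2.
\]
We have $\nu_1^t=P^{(2)}_{|t|}\nu_1+2\Lambda_1\Gamma_t$ and
$|\Lambda_1\Pi_s|\le\Pi_s/s$. It follows that
\[
\Pi_s*\nu_1^t\le(1+|t|/s)\,\Pi_s*\nu_1+\frac2s\,\Pi_s*\Gamma_t
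\le2\,(1+|t|/s)^2\rho_s.
\]
Inserting this in \eqref{eq:sliced} proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:decomp}}

Every direction in $\R^2$ lies in a symmetric open cone on which
\[
0<|\det(a,\xi)|<\tfrac1{10}|a|\,|\xi|,\qquad
|\det(b,\xi)|>\tfrac12|b|\,|\xi|
\]
for suitable primitive vectors $a,b\in\Z^2$. These vectors are necessarily
independent. We fix finitely many such cones covering $\R^2\setminus\{0\}$,
with pairs $(a_j,b_j)$. By \eqref{eq:da}, on the $j$-th cone
\begin{equation}\label{eq:sigma}
\sigma_j(\xi):=\frac{|\det(b_j,\xi)|}{d_{b_j}}-\frac{|\det(a_j,\xi)|}{d_{a_j}}
\ge\frac{|\xi|}{30R}.
\end{equation}

Below, $s$ and $s'$ run over $\{1,\frac12,\frac14,\dots\}$. We fix smooth even
real functions $\chi_j$ such that $\sum_{j,s}\chi_j(s\xi)^2=1$ for $|\xi|\ge1$.
We take $\chi_j$ with compact support in the intersection of the $j$-th cone
with the annulus $\frac12<|\xi|<2$. The cones, the pairs and the $\chi_j$ do
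not depend on $F$.

Let $\kappa$ be a smooth function supported in this annulus, whose derivatives
of order at most $5$ are bounded by $1$. Poisson summation gives, for
$\theta\in[-\pi,\pi]^2$,
\begin{equation}\label{eq:kernel}
\Big|\sum_u\kappa(su)\,e^{i\langle u,\theta\rangle}\Big|
\ll s^{-2}(1+|\theta|/s)^{-5}\ll\Pi_s(\theta).
\end{equation}
Let $\chi_{j,s}$ be the trigonometric polynomial with Fourier coefficients
$\chi_j(su)$, and put $\phi_{j,s}:=\chi_{j,s}*\phi$. Then
$\|\chi_{j,s}\|_1\ll1$, and
$\phi=\widehat\phi(0)+\sum_{j,s}\chi_{j,s}*\phi_{j,s}$ in $L^2$.

\begin{lem}\label{lem:Q}
We have\quad
$\displaystyle\cQ:=\sum_{j,s}\int_{\Sc^2}\frac{\phi_{j,s}^2}{s\,\rho_s}
\ \ll\ R^2\sum_je(a_j,b_j)$.
\end{lem}

\begin{proof}
Fix $j$ and write $(a,b)=(a_j,b_j)$. We restrict $s$ to a finite set, and we
put
\[
f_s:=\frac{\phi_{j,s}}{s\,\rho_s},\qquad
\cQ':=\sum_s\int f_s\,\phi_{j,s}=\sum_ss\int f_s^2\rho_s.
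\]
For $\xi=\xi_aa+\xi_bb$ put
$N(\xi,r):=|\xi_a\langle a,r\rangle|+|\xi_b\langle b,r\rangle|$. Consider the
following real function on $(\C^\times)^2$:
\[
h(r,\theta):=\sum_s\sum_u\frac{\chi_j(su)}{2\sigma_j(u)}\,\widehat f_s(u)\,
e^{i\langle u,\theta\rangle-N(u,r)}.
\]
On the supports of $\mu_a$ and $\mu_b$ we have $N(u,r)=|\langle u,r\rangle|$.
Hence \eqref{eq:slice} gives
\begin{equation}\label{eq:pairing}
\int h\,d\Big(\frac{\mu_a}{d_a}-\frac{\mu_b}{d_b}\Big)
=\sum_s\sum_u\chi_j(su)\,\widehat f_s(u)\,\widehat\phi(-u)=\cQ'.
\end{equation}

On the support of $\chi_j$, the coordinates $\xi_a$ and $\xi_b$ stay away from
zero. So $N(\xi,r)\ge2c|r|$ there, for an absolute constant $c>0$. The function
$h$ is locally Lipschitz, and it decays exponentially in $|r|$ together with
its gradient. It therefore extends by zero to a continuous function in
$W^{1,2}(Y)$.

Consider a point where $\langle a,r\rangle\langle b,r\rangle\ne0$; this holds
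almost everywhere on $Y$. A first derivative of the $s$-th term of $h$ is
obtained by applying to $f_s$ a Fourier multiplier $R\,\kappa(su)$. By
\eqref{eq:da} and \eqref{eq:sigma}, the derivatives of $\kappa$ of order at
most $5$ are $O(e^{-c|r|/s})$. So \eqref{eq:kernel} gives
\[
|\nabla h|\ll R\sum_se^{-c|r|/s}\,(\Pi_s*|f_s|)(\theta).
\]
Since $\sum_se^{-c|r|/s}(|r|/s)^{1/2}\ll1$, the Cauchy--Schwarz inequality
yields
\[
|\nabla h|^2\ll R^2\sum_se^{-c|r|/s}\Big(\frac s{|r|}\Big)^{1/2}
(\Pi_s*f_s^2)(\theta).
\]
We integrate against $\omega$ and apply Lemma~\ref{lem:mass}. This gives
$\cD(h)\ll R^2\sum_ss\int f_s^2\rho_s=R^2\cQ'$. By \eqref{eq:pairing} and
Lemma~\ref{lem:hodge} we get $\cQ'\ll R^2e(a,b)$. It remains to let the finite
set grow and to sum over $j$.
\end{proof}

Next we show that the density is rarely much larger than its mean. Put
$\Omega_s:=\{\rho_s>24R\}$. We split $\phi_{j,s}=\phi'_{j,s}+\phi''_{j,s}$,
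where $\phi''_{j,s}:=\phi_{j,s}\mathbf 1_{\Omega_s}$.

\begin{lem}\label{lem:split}
We have $\sum_{j,s}\|\phi'_{j,s}\|_2^2/s\ll R\,\cQ$ and
$\sum_{j,s}\|\phi''_{j,s}\|_1\ll\cQ$.
\end{lem}

\begin{proof}
The first bound is clear from the definition of $\cQ$. Put
$Z:=\sum_ss\int_{\Omega_s}\rho_s$, which is at most $24R$. By Cauchy--Schwarz,
\begin{equation}\label{eq:bad}
\sum_{j,s}\|\phi''_{j,s}\|_1\ll\sqrt{\cQ Z}.
\end{equation}
It thus suffices to prove that $Z\ll\cQ$.

Put $\Lambda_+:=\Lambda_1+\Lambda_2$. The definition of $\rho_s$ gives
\[
s\,(\rho_s-\delta_1-\delta_2)=\sum_{j,s'}k_{s,j,s'}*\phi_{j,s'},
\qquad k_{s,j,s'}:=-2s\,\Lambda_+\Pi_s*\chi_{j,s'}.
\]
We claim that $\|k_{s,j,s'}\|_1\ll\min(s/s',s'/s)$.

On trigonometric polynomials of degree at most $q$, the operator $\Lambda/q$ is
the identity minus convolution with a Fej\'er kernel. Hence
$\|\Lambda_+\chi_{j,s'}\|_1\ll1/s'$, which gives the bound $s/s'$. For the
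other bound, write $\chi_j(\xi)=\sum_i\xi_i\cdot\xi_i\chi_j(\xi)/|\xi|^2$. This
expresses $\chi_{j,s'}$ as $s'\sum_i\partial_{\theta_i}\widetilde\chi_i$, with
$\|\widetilde\chi_i\|_1\ll1$ by \eqref{eq:kernel}. Moreover
$\|\partial_{\theta_i}\Lambda_+\Pi_s\|_1\ll s^{-2}$, by \eqref{eq:harnack} and
$\Pi_s=\Pi_{s/2}*\Pi_{s/2}$. The claim follows.

Let $G_s$ and $B_s$ be the contributions of the $\phi'_{j,s'}$ and of the
$\phi''_{j,s'}$ to the sum above. By the claim and Young's inequality on the
set of scales,
\[
\sum_s\frac{\|G_s\|_2^2}s\ll R\,\cQ,\qquad\sum_s\|B_s\|_1\ll\sqrt{\cQ Z}.
\]
On $\Omega_s$ we have $s\rho_s\le2(G_s+B_s)$. So at each point of $\Omega_s$,
either $B_s\ge s\rho_s/4$ or $G_s\ge s\rho_s/4\ge6Rs$. In both cases
$s\rho_s\le4|B_s|+G_s^2/(Rs)$. Integrating and summing over $s$, we find
$Z\ll\sqrt{\cQ Z}+\cQ$. Since $Z$ is finite, $Z\ll\cQ$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
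Take $\psi:=\widehat\phi(0)+\sum_{j,s}\chi_{j,s}*\phi'_{j,s}$. Each frequency
lies in the spectrum of a bounded number of the $\chi_{j,s}$. So
Lemma~\ref{lem:split} gives
\[
\|\phi-\psi\|_1\ll\cQ,\qquad\sum_u|u|\,|\widehat\psi(u)|^2\ll R\,\cQ.
\]
We also have $|l(u)|/w_l(F)\le|u|/(2R)$. We now sum over the archimedean
places. Lemmas~\ref{lem:Q} and~\ref{lem:hodge} and the bound \eqref{eq:da} give
\[
\cK_l(F)\ll R^2\sum_j\sum_{v\mid\infty}n_v\,e_v(a_j,b_j)\ll\hn(F).\qedhere
\]
\end{proof}

\section{Toeplitz determinants}\label{sec:toep}

\subsection{Polynomials in one variable}

For a nonzero $f\in\C[x]$ we put
\[
\cT_M(f):=\tfrac12\log\det T_M(f)-M\,m(f).
\]
This is nonnegative, by the proof of Lemma~\ref{lem:lin}(d). It is continuous
on the nonzero polynomials of bounded degree.

We use the strong Szeg\H o theorem in its monotone form
\cite[Thms.~1.1, 2.4 and 4.1]{Sim05}. Let $L$ be real, with $L$ and $e^L$
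integrable. Then the logarithm of the $M\times M$ Toeplitz determinant with
symbol $e^L$ is at most $M\widehat L(0)+\sum_{k\ge1}k\,|\widehat L(k)|^2$. Such
determinants increase with the symbol. So if $\Psi\in H^{1/2}$ is bounded above
and $\Psi\ge\log|f|$ on the circle, then
\begin{equation}\label{eq:strong}
\cT_M(f)\le M\big(\widehat\Psi(0)-m(f)\big)+\|\Psi\|_*^2.
\end{equation}

\begin{prop}\label{prop:one}
Let $f\in\C[x]$ have $\delta\ge1$ nonzero roots. Put
$\phi(\theta):=\log|f(e^{i\theta})|$ and
$\cK:=\inf_\psi(\|\phi-\psi\|_1+\|\psi\|_*^2/\delta)$. Then for all $M\ge1$
\[
\cT_M(f)\ll\delta\,\cK\,\log(2+M/\delta).
\]
\end{prop}

\begin{proof}
Moving the roots radially away from the circle replaces $\phi$ by
$P_\varepsilon*\phi$, up to a constant, and this does not increase $\cK$. By
continuity we may therefore assume that $f$ has no root on the circle. Then
$\mu:=\delta-2\Lambda\phi$ is a smooth positive density of mass $\delta$, and
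$\phi=m(f)-g_0*\mu$. We construct $\Psi$ by spreading $\mu$ out where it is too
concentrated.

\smallskip\emph{Step 1: a first majorant.}
Let $\psi$ minimize the convex coercive functional
$\|\phi-\psi\|_1+\|\psi\|_*^2/(2\delta)$ on $H^{1/2}$, and put $w:=\psi-\phi$.
Then
\[
\|w\|_1\le\cK,\qquad\|\psi\|_*^2\le2\delta\,\cK.
\]
The Euler--Lagrange condition says that $|\Lambda\psi|\le\delta$, with
$\Lambda\psi=\delta$ where $\phi>\psi$. In particular $\psi$ is continuous.
Since $\Lambda\phi\le\delta/2$,
\[
0\le\langle\phi-\psi,(\phi-\psi)_+\rangle_*\le-\frac\delta2\int(\phi-\psi)_+.
\]
We conclude that
\begin{equation}\label{eq:w}
w\ge0,\qquad2\Lambda w\ge\mu-3\delta\ge-3\delta.
\end{equation}

\smallskip\emph{Step 2: the size of the clusters.}
For $0\le t\le\pi$, let $I(\theta,t)$ be the closed arc with centre $\theta$
and radius $t$. Its Haar measure is $|I(\theta,t)|=t/\pi$. Let $\tau(\theta)$
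be the largest $t$ such that $\mu(I(\theta,t))\ge12\,\delta\,|I(\theta,t)|$.
Then $\tau\le\pi/12$, and
\begin{equation}\label{eq:carleson}
\mu(I(\theta,t))\le12\,\delta\,|I(\theta,t)|\quad\text{and}\quad
(P_t*\mu)(\theta)\ll\delta\qquad\text{for }\tau(\theta)\le t\le\pi.
\end{equation}
The second bound follows from the first, since $P_t(x)\ll t/(t^2+x^2)$ for
$|x|\le\pi$. In particular $\mu\le12\,\delta$ where $\tau=0$. We claim that
\begin{equation}\label{eq:Sigma}
\Sigma:=\int\tau\,d\mu\ll\cK.
\end{equation}

Apply Vitali's lemma to the arcs $I(\theta,2\tau(\theta))$ with
$\tau(\theta)>0$. We obtain disjoint arcs $J_k=I(\theta_k,2\tau_k)$, where
$\tau_k=\tau(\theta_k)$. Every $\theta$ with $\tau(\theta)>0$ lies in some
$I(\theta_k,6\tau_k)$ with $\tau(\theta)\le2\tau_k$. By \eqref{eq:carleson} we
get $\Sigma\ll\delta\sum_k\tau_k^2$.

Let $0\le\chi\le1$ be a smooth bump function at scale $\tau_k$, equal to $1$ on
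$I_k:=I(\theta_k,\tau_k)$ and supported in $J_k$. Then
$|\Lambda\chi|\ll1/\tau_k$, and $\Lambda\chi\le0$ outside $J_k$. By
\eqref{eq:w},
\[
12\,\delta\,|I_k|\le\int\chi\,d\mu\le3\delta\int\chi+2\int w\,\Lambda\chi
\le6\,\delta\,|I_k|+O\Big(\frac1{\tau_k}\int_{J_k}w\Big).
\]
Thus $\delta\tau_k^2\ll\int_{J_k}w$. Summing over $k$ gives \eqref{eq:Sigma}.

We shall also need the estimate
\begin{equation}\label{eq:Pw}
\int(P_{\tau(\theta)}*w)(\theta)\,d\mu(\theta)\ll\delta\,\cK.
\end{equation}
By \eqref{eq:w} we have $P_t*w\le w+\frac32\delta t$. By \eqref{eq:harnack},
the function $P_t*w$ changes by a factor of at most $e$ over a distance $t$.
Hence
\[
(P_{\tau(\theta)}*w)(\theta)\ll\underline w(\theta)+\delta\,\tau(\theta),
\qquad\underline w(\theta):=\min_{I(\theta,\tau(\theta))}w.
\]
If $\underline w(\theta)>y$, then $I(\theta,\tau(\theta))\subset\{w>y\}$. So
Vitali's lemma and \eqref{eq:carleson} give
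$\mu(\{\underline w>y\})\ll\delta\,|\{w>y\}|$; on the set where $\tau=0$ we use
$\mu\le12\,\delta$ instead. Integrating in $y$, we find
$\int\underline w\,d\mu\ll\delta\,\|w\|_1$. Together with \eqref{eq:Sigma},
this proves \eqref{eq:Pw}.

\smallskip\emph{Step 3: spreading the measure.}
For $0<\lambda\le1$ put
\[
\phi_\lambda:=m(f)-\int g_{\lambda\tau(\theta)}(\cdot-\theta)\,d\mu(\theta).
\]
By \eqref{eq:g} we have $-\log2\le g_{t+t'}\le g_t+t'/2$. So $\phi_\lambda$ is
bounded above, and $\phi_\lambda+\lambda\Sigma/2\ge\phi$. Write
$T=T(\theta,\theta'):=\tau(\theta)+\tau(\theta')$. Computing Fourier
coefficients, we find
\[
E(\lambda):=\|\phi_\lambda\|_*^2
=\frac12\iint g_{\lambda T}(\theta-\theta')\,d\mu(\theta)\,d\mu(\theta').
\]
This is finite because $\mu$ is bounded.

We first bound $E(1)$. We have $g_T\le g_{\tau(\theta)}+\tau(\theta')/2$ and
$g_0*\mu=m(f)-\phi\le w-(\psi-\widehat\psi(0))$. Hence
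\begin{align*}
E(1)&\le\frac{\delta\Sigma}4
+\frac12\int\Big(P_{\tau(\theta)}*\big(w-\psi+\widehat\psi(0)\big)\Big)(\theta)
\,d\mu(\theta)\\
&=\frac{\delta\Sigma}4+\frac12\int(P_{\tau(\theta)}*w)(\theta)\,d\mu(\theta)
+\langle\psi,\phi_1\rangle_*.
\end{align*}
By \eqref{eq:Sigma} and \eqref{eq:Pw} this gives
$E(1)\ll\delta\cK+\sqrt{\delta\cK\,E(1)}$, whence $E(1)\ll\delta\cK$.

Next, $tP_t$ increases with $t$, by \eqref{eq:harnack}. Therefore
\begin{align*}
E(\lambda)-E(1)
&=\frac14\iint\int_{\lambda T}^T\big(P_t(\theta-\theta')-1\big)\,dt\,
d\mu(\theta)\,d\mu(\theta')\\
&\le\frac14\log\frac1\lambda\iint_{T>0}T\,P_T(\theta-\theta')\,
d\mu(\theta)\,d\mu(\theta').
\end{align*}
By symmetry we may restrict the last integral to $\tau(\theta')\le\tau(\theta)$,
at the cost of a factor $2$. On that set
$TP_T\le2\tau(\theta)P_{2\tau(\theta)}$. By \eqref{eq:carleson}, the integral
is thus $O(\delta\Sigma)$. We obtain $E(\lambda)\ll\delta\cK\log(e/\lambda)$.

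Finally we apply \eqref{eq:strong} to $\Psi:=\phi_\lambda+\lambda\Sigma/2$.
This gives $\cT_M(f)\le M\lambda\Sigma/2+E(\lambda)$, and we take
$\lambda=\min(1,\delta/M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:szego}}

\begin{lem}\label{lem:spec}
Let $F$ be as in Theorem~\ref{thm:szego} and let $1\le j\le n$. There is a dense
open set $U_j\subset\T^{n-j}$, defined over $K$, with the following properties
for $\eta\in U_j(\Qbar)$. The support of $F(x_1,\dots,x_j,\eta)$ is the
projection of the support of $F$. Moreover, this polynomial is a product of
pairwise non-proportional irreducible polynomials over $\Qbar$, all with the
same support.
\end{lem}

\begin{proof}
By Gauss's lemma, $F$ is irreducible over $K(x_{j+1},\dots,x_n)$. Its factors
over the algebraic closure of this field are therefore distinct and conjugate.
By the Bertini--Noether theorem they remain irreducible under specialization in
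a dense open set. After shrinking this set, they remain distinct and all
supports are preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:szego}]
By definition,
\[
\cH_1(F;M)-M\,\hn(F)=\sum_{v\mid\infty}n_v\int_{\Sc^{n-1}}
\cT_M\big(F_v(\cdot,e^{i\theta})\big)\,d\theta\ \ge0.
\]
Suppose first that $F$ is a polynomial in two variables satisfying the
hypotheses of Proposition~\ref{prop:decomp}. Given $\psi$ on $\Sc^2$, we apply
Proposition~\ref{prop:one} for each $\theta_2$, bounding $\cK$ by means of
$\psi(\cdot,\theta_2)$. We then integrate in $\theta_2$ and sum over $v$.
Proposition~\ref{prop:decomp} gives the required upper bound for such an $F$.

Now let $F$ be as in the theorem. We renumber $x_2,\dots,x_n$ so that the
projection of its Newton polytope to the first two coordinates has dimension
$2$. By Lemma~\ref{lem:spec}, the preceding case applies to $F(x_1,x_2,\eta)$
for each $\eta\in Z_q:=U_2\cap\U_q^{n-2}$. We average over this set, which is
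defined over $K$. Specializing at roots of unity does not increase Gauss norms,
so
\begin{multline*}
\sum_{v\mid\infty}\frac{n_v}{|Z_q|}\sum_{\eta\in Z_q}\int_\Sc
\cT_M\big(F_v(\cdot,e^{i\theta_2},\eta)\big)\,d\theta_2\\
\ll\delta\log\Big(2+\frac M\delta\Big)
\Big(\sum_{v\mid\infty}\frac{n_v}{|Z_q|}\sum_{\eta\in Z_q}
m\big(F_v(\cdot,\cdot,\eta)\big)+\sum_{v\nmid\infty}n_v\,m_v(F)\Big).
\end{multline*}
As $q\to\infty$, the sets $Z_q$ become equidistributed in the compact torus at
each $v\mid\infty$. The function of $\eta$ on the left is nonnegative, and it
is lower semicontinuous if we set $\cT_M(0):=0$. The function of $\eta$ on the
right is upper semicontinuous. So the inequality passes to the limit, and the
last factor becomes $\hn(F)$.
\end{proof}

\begin{cor}\label{cor:gap}
For $F$ as in Theorem~\ref{thm:szego} we have $\hn(F)\gg1$.
\end{cor}

\begin{proof}
Write $F=\sum_{i=0}^\delta F_i\,x_1^i$ and take $M=\delta$. The coefficient
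matrix of $F,x_1F,\dots,x_1^{\delta-1}F$ is $(A\,|\,B)$, where $A$ and $B$ are
triangular with diagonal entries $F_0$ and $F_\delta$ respectively. Both of
these are nonzero. At an archimedean place
\[
\det(AA^*+BB^*)\ge2^\delta\,|\det A|\,|\det B|.
\]
At a finite place $2m_v(F)\ge m_v(F_0)+m_v(F_\delta)$. Hence
\[
\cH_1(F;\delta)\ge\frac\delta2\big(\log2+\hn(F_0)+\hn(F_\delta)\big)
\ge\frac\delta2\log2.
\]
Theorem~\ref{thm:szego} now gives $(1+c_0\log3)\,\hn(F)\ge\frac12\log2$.
\end{proof}

\section{Arithmetic Hilbert functions}\label{sec:hilb}

\subsection{Multiples supported in a box}

\begin{prop}\label{prop:box}
Let $F$ be as in Theorem~\ref{thm:szego}, of degree $\delta_i$ in $x_i$. Let
$w_1,\dots,w_n$ be positive integers such that
$\delta_i/w_i\le\delta_1/w_1\le1$. For integers $p,\ell\ge1$, let $B$ be the
set of lattice points of $[0,pw_1)\times\prod_{i\ge2}[0,\ell w_i)$. Then
\[
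h_2(F\cdot K[B])\le|B|\,\hn(F)\Big(1+\frac{p+2}\ell\Big)^{n-1}
\Big(1+c_0\,\frac{\log(2+p)}p\Big).
\]
\end{prop}

\begin{proof}
Put $M:=pw_1$. For $i\ge2$ put $L_i:=(\ell+p+2)\,w_i$, and let
$\Gamma:=\prod_{i\ge2}\U_{L_i}$. Let $\xi\in\T^{n-1}$ be a torsion point such
that $(\eta_{j+1},\dots,\eta_n)\in U_j$ for all
$\eta=(\eta_2,\dots,\eta_n)\in\xi\Gamma$ and all $j$. This is a dense open
condition on $\xi$.

Consider the space of polynomials of degree less than $M+\delta_1$ in $x_1$ and
less than $L_i$ in $x_i$ for $i\ge2$. Let $W_\xi$ be the subspace of those $G$
such that $F(\cdot,\eta)$ divides $G(\cdot,\eta)$ for every $\eta\in\xi\Gamma$.

We first bound its height. A basis of $W_\xi$ is obtained by reducing the
$x^uF$, for $0\le u_1<M$ and $0\le u_i<L_i$, modulo the binomials
$x_i^{L_i}-\xi_i^{L_i}$. At a finite place this reduction does not increase
Gauss norms. At an archimedean place, evaluation on $\xi\Gamma$ is unitary up
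to the factor $|\Gamma|^{1/2}$. So the Gram determinant of this basis is
$\prod_{\eta\in\xi\Gamma}\det T_M(F_v(\cdot,\eta))$. The logarithm of each
factor is upper semicontinuous in $\eta$. We average over the admissible
$\xi\in\U_q^{n-1}$ and let $q\to\infty$. This gives
\begin{equation}\label{eq:W}
\inf_\xi h_2(W_\xi)\le|\Gamma|\,\cH_1(F;M).
\end{equation}

Let $E$ be the coordinate subspace defined by $\deg_{x_i}G<\ell w_i+\delta_i$
for $i\ge2$. We claim that every $G\in W_\xi\cap E$ is a multiple of $F$. We
show by induction on $j$ that
\[
F_j:=F(x_1,\dots,x_j,\eta_{j+1},\dots,\eta_n)\quad\text{divides}\quad
G_j:=G(x_1,\dots,x_j,\eta_{j+1},\dots,\eta_n)
\]
for all $\eta\in\xi\Gamma$. For $j=1$ this is the definition of $W_\xi$.

Let $j\ge2$, and let $F'$ be an irreducible factor of $F_j$, of degree $e_i$ in
$x_i$. By Lemma~\ref{lem:spec}, $F_j$ is squarefree, $e_1\ge1$, and
$e_j/e_1=\delta_j/\delta_1\le w_j/w_1$. Suppose that $F'$ does not divide
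$G_j$. Then their resultant with respect to $x_1$ is nonzero, and its degree in
$x_j$ is at most
\[
e_1\deg_{x_j}G+e_j\deg_{x_1}G<e_1(\ell+1)\,w_j+e_j(p+1)\,w_1\le e_1L_j.
\]
Now let $x_j$ take one of the $L_j$ values in $\xi_j\U_{L_j}$. Then $F'$ keeps
its degree in $x_1$, because $F$ does, and it divides $G_j$ by the induction
hypothesis. So the $e_1\times e_1$ matrix of multiplication by $G_j$ modulo
$F'$ vanishes at this value, and the resultant vanishes there to order at least
$e_1$. This contradicts the bound on its degree, and the claim is proved.

Comparing degrees, we see that $W_\xi\cap E$ is spanned by $F\cdot K[B]$. By
Lemma~\ref{lem:lin}(b), the bound \eqref{eq:W} and Theorem~\ref{thm:szego},
\[
h_2(F\cdot K[B])\le|\Gamma|\,\hn(F)\big(M+c_0\,\delta_1\log(2+M/\delta_1)\big).
\]
The function $t\log(2+M/t)$ is increasing, so we may replace $\delta_1$ by
$w_1$. This gives the statement.
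\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $Q\subset\R^n$ be a lattice polytope of dimension $n$. We first choose
coordinates adapted to it. The width of $Q$ defines a norm $\|\cdot\|$ on
linear forms. By Minkowski's second theorem and Mahler's lemma
\cite[Ch.~V and VIII]{Cas59}, the integral forms have a basis $l_1,\dots,l_n$
such that $\prod_i\|l_i\|$ times the volume of the unit ball is $O_n(1)$. The
unit ball contains the cross-polytope with vertices $\pm l_i/\|l_i\|$. Their
volumes are comparable, so the ball lies in a dilate of this cross-polytope by
a factor $O_n(1)$.

We take the $l_i$ as coordinates and put $w_i:=\|l_i\|$, a positive integer. By
duality, the box $C:=\prod_i[-w_i,w_i]$ lies in a dilate of $Q-Q$ by a factor
$O_n(1)$. Also $Q-Q$ lies in a translate of $(n+1)Q$. So there is $c=c(n)$ such
that
\begin{equation}\label{eq:C}
C\ \text{ is contained in a translate of }\ cQ.
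\end{equation}

Let $F$ be a Laurent polynomial whose Newton polytope $\Delta$ lies in $Q$, and
let $q\ge1$ be real. Then $(F)_{qQ}=F\cdot K[P]$, where
$P:=\{u\in\Z^n:u+\Delta\subset qQ\}$. This set contains $(q-1)Q\cap\Z^n$ and
lies in a translate of $qQ$. Since $C$ contains the unit cube, \eqref{eq:C}
gives
\begin{equation}\label{eq:count}
|P|=\Vol(Q)\,q^n\big(1+O_n(1/q)\big),\qquad
|qQ\cap\Z^n|=\Vol(Q)\,q^n\big(1+O_n(1/q)\big).
\end{equation}

\begin{prop}\label{prop:polytope}
With this notation, suppose that $F$ is irreducible over $K$ and of dimension
at least $2$. Then
\[
h_2\big((F)_{qQ}\big)=\hn(F)\,\Vol(Q)\,q^n
\Big(1+O_n\big(q^{-1/3}\log2q\big)\Big).
\]
\end{prop}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:lin}(d) and \eqref{eq:count}.

For the upper bound, we translate $\Delta$ and $Q$ so that $F$ is an
irreducible polynomial. This replaces $qQ$ by a real translate, which does not
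affect the count below. We renumber the variables so that $\delta_1/w_1$ is the
largest of the $\delta_i/w_i$. Let $B$ be the box of
Proposition~\ref{prop:box}, with $p:=\lceil q^{1/3}\rceil$ and
$\ell:=\lceil q^{2/3}\rceil$.

We tile $\Z^n$ by translates of $B$. The real boxes corresponding to the tiles
that meet $P$ lie in $P+\ell C$. By \eqref{eq:C}, there are at most
$\Vol(Q)(q+c\ell)^n/|B|$ of them. Let $P'$ be the union of these tiles. Then
$F\cdot K[P]$ is the intersection of $F\cdot K[P']$ with a coordinate subspace.
Parts (b) and (c) of Lemma~\ref{lem:lin} and Proposition~\ref{prop:box} give
\[
h_2(F\cdot K[P])\le\hn(F)\Vol(Q)\,q^n\Big(1+\frac{c\ell}q\Big)^n
\Big(1+\frac{p+2}\ell\Big)^{n-1}\Big(1+c_0\frac{\log(2+p)}p\Big).
\]
This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be an absolutely irreducible equation of $X$ in $\T^n$. The given form
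of degree $d$ restricts to a nonzero multiple of $F$ supported in $Q:=dQ_\cA$.
After multiplying $F$ by a monomial, we may thus assume that $\Delta\subset Q$.
Put $q:=D/d$. By \eqref{eq:maillot}, \eqref{eq:Hnorm} and projective normality,
we have to show that
\[
h_\infty\big((F)_{qQ}\big)=\hn(F)\,\Vol(Q)\,q^n
\Big(1+O_n\big(q^{-1/3}\log2q\big)\Big).
\]

If $F$ has dimension $1$, we may write $F=x^a-\alpha x^b$. The nonzero maximal
minors of the family $(x^uF)_{u\in P}$ then have the form $\pm\alpha^j$ with
$0\le j\le|P|$, and both extreme values of $j$ occur. So the left-hand side
equals $|P|\,\hn(F)$, and we conclude by \eqref{eq:count}.

Otherwise Proposition~\ref{prop:polytope} applies. By Lemma~\ref{lem:lin}(a)
and \eqref{eq:count}, the two heights of $(F)_{qQ}$ differ by
$O_n(\Vol(Q)\,q^{n-1/2})$. By Corollary~\ref{cor:gap}, this is absorbed in the
error term.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multiples}]
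We have $\hn(F)=\log M(F)$. Let $Q$ be $d$ times the standard simplex, and let
$q$ be an integer. Since $F$ is divisible by no variable, $P$ consists of
nonnegative exponents. The lattice $F\cdot\Z[P]$ has covolume
$\exp h_2((F)_{qQ})$. By Proposition~\ref{prop:polytope} and \eqref{eq:count},
this is at most $M(F)^{(1+\varepsilon)|P|}$ once $q\ge c(n,\varepsilon)$.
Central sections of a cube of side $1$ have volume at least $1$ \cite{Vaa79}.
Minkowski's first theorem then gives the required element of the lattice.
\end{proof}

\subsection{Varieties of arbitrary codimension}\label{sec:all}

Let $X\subset\PP^N$ be irreducible of dimension $k$. Let $\ess(X)$ be its
essential minimum for the Weil height $h$. We use the following known results.
Zhang's inequalities \cite{Zha95}, \emph{see} also \cite[\S~3]{DP99}, state
that
\begin{equation}\label{eq:zhang}
\ess(X)\le\frac{\hn(X)}{\deg(X)}\le(k+1)\,\ess(X).
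\end{equation}
Suppose that $k<N$, and let $\omega(X)$ be the least degree of a hypersurface
containing $X$. Chardin's inequality gives
$\omega(X)\ll_N\deg(X)^{1/(N-k)}$. Suppose moreover that $X$ meets the torus of
$\PP^N$ and lies in no translate of a proper subtorus. Then by
\cite[Thm.~1.4]{AD03} there is $\kappa=\kappa(N)$ such that
\begin{equation}\label{eq:AD}
\ess(X)\gg_N\omega(X)^{-1}\big(\log3\,\omega(X)\big)^{-\kappa}.
\end{equation}

Put $H:=\Hg(X;D)$. The annihilator of $I(X)_D$ is spanned by the Veronese
images of $H$ points of $X$, which we can choose of height at most
$\ess(X)+\varepsilon$. Hadamard's inequality then gives
\begin{equation}\label{eq:hadamard}
\Hn(X;D)\le H\big(D\,\ess(X)+\tfrac12\log H\big).
\end{equation}
Together with \eqref{eq:zhang}, this implies \eqref{eq:trivial}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
After restricting to a coordinate subspace, we may assume that $X$ meets the
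torus. Chardin's inequality gives $H\ll_N\deg(X)D^k$. By \eqref{eq:zhang}, it
suffices to prove that
\begin{equation}\label{eq:goal}
\Hn(X;D)\ll_N\deg(X)\,D^{k+1}\,(\ess(X)+\varepsilon)
\qquad\text{for every }\varepsilon>0.
\end{equation}
Choose a point $\alpha$ of $X$ in the torus with
$h(\alpha)\le\ess(X)+\varepsilon$, and put $X':=\alpha^{-1}X$. The closure of
the smallest subtorus containing $X'$ is a variety $X_\cA$, of some dimension
$n\ge k$.

Suppose first that $n\ge k+2$. Some coordinate projection to $\PP^n$ restricts
to an isogeny on this subtorus. The image of $X$ has dimension $k$ and degree
at most $D$, and it lies in no translate of a proper subtorus. It is contained
in a hypersurface of degree $O_N(\sqrt D)$. The projection does not increase
heights, so \eqref{eq:AD} gives
\[
D\,\ess(X)\gg_N\sqrt D\,(\log3D)^{-\kappa}\gg_N\log3D\gg_N\log H.
\]
Now \eqref{eq:goal} follows from \eqref{eq:hadamard}.

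Suppose next that $n\le k+1$. Translation by $\alpha$ multiplies the Pl\"ucker
coordinates of the annihilator of $I(X')_D$ by monomials of degree $HD$ in
$\alpha$. Hence
\[
\Hn(X;D)\le\Hn(X';D)+HD\,h(\alpha),
\]
and it remains to bound $\Hn(X';D)$. If $n=k$, this annihilator has a basis of
vectors with entries $0$ and $1$ and disjoint supports, so $\Hn(X';D)=0$.

If $n=k+1$, let $F$ be an irreducible equation of $X'$ in $\T^n$. It has
dimension at least $2$, by the minimality of $X_\cA$. By \eqref{eq:Hnorm} and
Lemma~\ref{lem:lin} we have $\Hn(X';D)\le h_2((F)_{DQ_\cA})$. If this space is
zero, there is nothing to prove. Otherwise we may assume that
$\Delta\subset DQ_\cA$. We apply Proposition~\ref{prop:polytope} with
$Q=DQ_\cA$ and $q=1$. Together with \eqref{eq:maillot} and \eqref{eq:zhang}, it
gives
\[
\Hn(X';D)\ll_N\hn(X')\,D^{k+1}\ll_N\deg(X)\,D^{k+1}\,\ess(X').
\]
Since $\ess(X')\le\ess(X)+N\,h(\alpha)$, this proves \eqref{eq:goal}.
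\end{proof}

\end{document}
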